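\documentclass[leqno,11pt]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PSDO}{\mathsf{P}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Index}{Index}
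\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Pseudodifferential Operators and Dirac Induction]
{Pseudodifferential Operators and Dirac Induction: A Short Proof of a
Theorem of DeBello and Higson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a maximal compact subgroup of an almost-connected Lie group $G$.
DeBello and Higson showed that the $C^*$-category of equivariant order zero
pseudodifferential operators on $G/K$ has the representation ring of $K$ as
its $K$-theory, and that this statement is equivalent to the Connes-Kasparov
isomorphism. We give a short proof in the same generality. Like theirs, it
takes the Connes-Kasparov isomorphism as known. Their deformation of $G$ to
its motion group, and their families of operators over that deformation, are
replaced by the mapping cylinder of the principal symbol homomorphism.
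\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Connes and Kasparov from the early 1980's predicted that the
$K$-theory of the reduced $C^*$-algebra of an almost-connected Lie group $G$
is accounted for exactly by the Dirac operators on $G/K$, where $K$ is a
maximal compact subgroup. For instance, when $G/K$ has an invariant spin
structure, the indices of the Dirac operators with coefficients in the
irreducible representations of $K$ should be a basis for $K_*(C^*_r(G))$.
After work of Wassermann \cite{Wassermann} and Lafforgue \cite{Lafforgue} on
reductive groups, the conjecture was proved in general by Chabert, Echterhoff
and Nest \cite{CEN}.

DeBello and Higson \cite{DH} have found a version of this
\emph{Connes-Kasparov isomorphism} from which spinors are absent. They
consider two $C^*$-categories, each having as objects the finite-dimensional
unitary representations of $K$:
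\begin{enumerate}[\rm (i)]
\item In $\Rep^*_K$, a morphism is a $K$-equivariant linear map.
\item In $\PSDO^*_{G,K}$, a morphism is an operator between the
$L^2$-sections of the induced bundles over $G/K$ that is a norm limit of
$G$-equivariant, properly supported, classical pseudodifferential operators
of order zero.
\end{enumerate}
A map of representations induces a map of bundles, and so there is a functor
$\CK\colon \Rep^*_K\to\PSDO^*_{G,K}$. The purpose of this paper is to give a
simpler proof of their main result \cite[Thm.~5.2.3]{DH}:

\begin{theorem*}[Theorem~\ref{thm-main} below]
For every almost-connected Lie group $G$ with maximal compact subgroup $K$,
the functor $\CK$ induces an isomorphism
\[
R(K)\stackrel{\cong}\longrightarrow K_0(\PSDO^*_{G,K}),
\qquad [V]\longmapsto[\mathrm{id}_V],
\]
and $K_1(\PSDO^*_{G,K})=0$. Conversely, these two assertions imply the
Connes-Kasparov isomorphism for $G$.
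\end{theorem*}

Because of the converse, any proof must either use the Connes-Kasparov
isomorphism or reprove it. We shall use it, as DeBello and Higson do. What we
shall simplify is the passage between the two statements, and for this we
shall not rely on any result of \cite{DH}.

The proof in \cite{DH} begins with Connes' reformulation
\cite[Prop.~9, p.~141]{ConnesNCG} of the Connes-Kasparov isomorphism in terms
of a deformation from $G$ to the motion group $K\ltimes\p$, where
$\p=\mathfrak g/\mathfrak k$. It constructs a $C^*$-category of continuous
families of pseudodifferential operators over the deformation, obtains a
symbol extension for these families, and treats the motion group by Fourier
analysis.

None of this will be needed here. We shall form the mapping cylinder $\cZ$ of
the principal symbol homomorphism. Its elements are operators together with a
path of symbols that starts at the symbol of the operator. If the operator is
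a bundle map, then the path starts at a constant function on the unit sphere
of $\p^*$, and in polar coordinates it is just a function on the unit ball.
So $\cZ$ contains both the operators and the functions on the ball. Inside
$\cZ$, a normalized Dirac operator and the corresponding Bott element are
joined by a straight line. The theorem follows from this observation, Bott
periodicity and the five lemma.

The individual devices are not new. The closest antecedent is the description
by Debord and Skandalis of the analytic index of a Lie groupoid using mapping
cones \cite[Sec.~3.1.4]{DS}; the map $\kappa_*^{-1}\iota_*$ in
Section~\ref{subsec-cylinder} is its counterpart for $G/K$. For free actions
of discrete groups, Zenobi \cite{Zenobi} and Piazza, Schick and Zenobi
\cite[Sec.~2]{PSZ} relate the inclusion of functions into order zero
operators to the Higson-Roe structure group, which measures the failure of
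assembly to be an isomorphism. Our contribution is to notice that this
formalism, applied to Dirac operators alone, proves the theorem above. For a
related equivalence concerning reductive groups, which is again proved using
the deformation, see \cite{BHY}.

\section{Pseudodifferential Operators on Homogeneous Spaces}
\label{sec-psdo}

In this section we shall construct the symbol extension. The result goes back
to Connes and Moscovici \cite{CM} and Kasparov \cite{Kasparov83}. We include
a proof, which combines Stetk{\ae}r's averaging construction \cite{Stetkaer}
with H\"ormander's square root argument for $L^2$-boundedness
\cite[Sec.~18.1]{Hormander}.

Unless we say otherwise, $G$ will be any second countable Lie group, not
necessarily unimodular, and $K$ any compact subgroup for which $X=G/K$ has
dimension $n\ge1$. (The space $K\backslash G$ used in \cite{DH} is identified
with $X$ by inversion.) We fix a left Haar measure on $G$ and a $K$-invariant
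inner product on $\p^*$, and we denote by $B$ and $S$ the closed unit ball
and the unit sphere in $\p^*$.

\subsection{Equivariant operators and their symbols}

We shall take for granted the following standard properties of properly
supported, classical pseudodifferential operators on a vector bundle over an
$n$-manifold \cite[Sec.~18.1]{Hormander}.
\begin{enumerate}[\rm (a)]
\item They form a $*$-algebra, filtered by order. On operators of order $0$
the principal symbol is a $*$-homomorphism, whose kernel consists of the
operators of order $-1$. Every smooth, compactly supported symbol on the
cosphere bundle is the principal symbol of a compactly supported operator.
\item Operators of order less than $-n$ have continuous Schwartz kernels. The
smoothing operators form an ideal.
\item Let $A$ have order $0$ and principal symbol $a$. If $s$ is a smooth,
compactly supported section, and $\ell$ is a smooth real function with
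$d\ell\neq0$ on the support of $s$, then
$e^{-it\ell}A(e^{it\ell}s)\to a(d\ell)s$ in $L^2$ as $t\to+\infty$.
\end{enumerate}

\begin{definition}
Let $(V,\tau)$ be a finite-dimensional unitary representation of $K$. We
shall write $\Psi^m(V)$ for the $G$-equivariant, properly supported,
classical operators of order $m$ on the bundle $G\times_KV$.
\end{definition}

An equivariant symbol is determined by its restriction to the cosphere $S$ at
the base point of $X$. So the principal symbol is a $*$-homomorphism
\[
\sigma\colon\Psi^0(V)\longrightarrow C^\infty(S,\End V)^K
\]
with kernel $\Psi^{-1}(V)$.

\begin{lemma}\label{lem-onto}
The homomorphism $\sigma$ is surjective.
\end{lemma}

\begin{proof}
Extend $a\in C^\infty(S,\End V)^K$ to an equivariant symbol on the cosphere
bundle $G\times_KS$. Choose $\varphi\in C_c^\infty(X)$ with
$\int_G\varphi(g^{-1}x)\,dg=1$ (the integral is independent of $x$), and a
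compactly supported operator $A_0$ with principal symbol $\varphi a$. Put
$A=\int_G gA_0g^{-1}\,dg$. The action on $X$ is proper, so over each compact
subset of $X$ only a compact set of $g$ contributes. Hence $A$ is a properly
supported, classical operator of order zero. It is equivariant, and its
principal symbol is $a$.
\end{proof}

\subsection{Smoothing operators}

We shall realize $C^*_r(G)$ on $L^2(G)$ through the right regular
representation $(\rho(g)s)(x)=\Delta(g)^{1/2}s(xg)$, where $\Delta$ is the
modular function. The space of $L^2$-sections of $G\times_KV$ is the range of
the projection
\[
p_V=\int_K\rho(k)\otimes\tau(k)\,dk
\]
on $L^2(G)\otimes V$. Define
\[
\cC(V)=p_V\bigl(C^*_r(G)\otimes\End V\bigr)p_V .
\]

\begin{lemma}\label{lem-kernels}
Every equivariant operator on $G\times_KV$ with a continuous, properly
supported kernel is bounded and belongs to $\cC(V)$. Those with smooth
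kernels are dense in $\cC(V)$.
\end{lemma}

\begin{proof}
Lifted to $G\times G$, an equivariant kernel has the form $f(x^{-1}y)$, and
proper support means that $f\colon G\to\End V$ has compact support. The
operator is then the compression by $p_V$ of
\[
\int_G\Delta(g)^{-1/2}\rho(g)\otimes f(g)\,dg\;\in\;C^*_r(G)\otimes\End V .
\]
Conversely, as $f$ ranges over $C_c^\infty(G,\End V)$ these integrals are
dense in $C^*_r(G)\otimes\End V$. Compressing by $p_V$ averages $f$ over
$K\times K$, and so produces a smooth, properly supported, equivariant
kernel.
\end{proof}

\subsection{The symbol extension}

Let $\Sigma(V)=C(S,\End V)^K$.

\begin{proposition}\label{prop-extension}
The operators in $\Psi^0(V)$ are $L^2$-bounded. If $\cP(V)$ denotes their
norm closure, then $\sigma$ extends to give an exact sequence
\[
0\longrightarrow\cC(V)\longrightarrow\cP(V)
\stackrel{\sigma}\longrightarrow\Sigma(V)\longrightarrow0 .
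\]
\end{proposition}

\begin{proof}
Since $\|Qs\|^2=\langle Q^*Qs,s\rangle$, an operator $Q$ is bounded whenever
$Q^*Q$ is. Passing from $Q$ to $Q^*Q$ doubles the order. So by (b) and
Lemma~\ref{lem-kernels}, every $Q\in\Psi^{-1}(V)$ is bounded.

Now let $A\in\Psi^0(V)$ and $M>\|\sigma(A)\|$. Lemma~\ref{lem-onto} provides
$A_1\in\Psi^0(V)$ with symbol $(M^2-\sigma(A)^*\sigma(A))^{1/2}$, and then
\begin{equation}\label{eq-square-root}
A^*A+A_1^*A_1=M^2+Q\quad\text{for some $Q\in\Psi^{-1}(V)$.}
\end{equation}
Thus $\|As\|^2\le(M^2+\|Q\|)\|s\|^2$, and $A$ is bounded.

By (b) and Lemma~\ref{lem-kernels} again, $\cC(V)$ is an ideal in $\cP(V)$,
and it contains $(Q^*Q)^n$ for every $Q\in\Psi^{-1}(V)$. A self-adjoint
nilpotent element of the $C^*$-algebra $\cP(V)/\cC(V)$ is zero, so
$\Psi^{-1}(V)\subseteq\cC(V)$. Reading \eqref{eq-square-root} in the quotient
we find that $\|A+\cC(V)\|\le M$, and therefore
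\[
\|A+\cC(V)\|\le\|\sigma(A)\| .
\]

On the other hand, (c) gives $\|a(d\ell)s\|\le\|A\|\,\|s\|$. Prescribing
$d\ell$ at the base point and concentrating $s$ there, we obtain
$\|\sigma(A)\|\le\|A\|$. So $\sigma$ extends to $\cP(V)$. The extension
vanishes on smoothing operators, hence on $\cC(V)$, and so
$\|\sigma(A)\|\le\|A+\cC(V)\|$. The induced map $\cP(V)/\cC(V)\to\Sigma(V)$
is therefore isometric, and its range is dense by Lemma~\ref{lem-onto}.
\end{proof}

\section{From C*-Categories to C*-Algebras}

\subsection{Direct limits}\label{subsec-limits}

The endomorphism algebras of $V$ in $\Rep^*_K$ and in $\PSDO^*_{G,K}$ are
$\cR(V)=(\End V)^K$ and $\cP(V)$. The functor $\CK$ includes the first in the
second, and the symbol of $T\in\cR(V)$ is the constant function $T$.

Let $H=\ell^2(\mathbb N)\otimes L^2(K)$, which contains a copy of every
finite-dimensional unitary representation of $K$. As $V$ ranges over the
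finite-dimensional subrepresentations of $H$, our algebras form directed
systems under extension by zero. We shall denote the $C^*$-algebra direct
limits by $\cR$, $\cC$, $\cP$ and $\Sigma$. Thus
\[
\cR=\Compact(H)^K,\qquad \Sigma=C(S,\Compact(H))^K,\qquad
\cC=p_H\bigl(C^*_r(G)\otimes\Compact(H)\bigr)p_H,
\]
where the multiplier $p_H$ is defined by the same formula as $p_V$.
Proposition~\ref{prop-extension} gives an exact sequence
\begin{equation}\label{eq-extension}
0\longrightarrow\cC\longrightarrow\cP
\stackrel{\sigma}\longrightarrow\Sigma\longrightarrow0 .
\end{equation}

The $K$-theory of an additive $C^*$-category is defined using idempotent
morphisms and suspension. Each cycle or relation involves finitely many
objects, whose direct sum embeds in $H$; moreover
$M_k(\cP(V))=\cP(V^{\oplus k})$. So
\[
K_*(\PSDO^*_{G,K})=\varinjlim K_*(\cP(V))=K_*(\cP),
\]
and similarly $K_*(\Rep^*_K)=K_*(\cR)$. In these terms $\CK$ is the inclusion
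$\cR\subseteq\cP$. Finally, $\cR$ is a direct sum of algebras of compact
operators, one for each irreducible representation of $K$, so
\begin{equation}\label{eq-k-of-r}
K_0(\cR)=R(K)\quad\text{and}\quad K_1(\cR)=0 .
\end{equation}

\subsection{K-theory of the ideal}

\begin{lemma}\label{lem-morita}
The inclusion of $\cC$ into $C^*_r(G)\otimes\Compact(H)$ induces an
isomorphism $K_*(\cC)\cong K_*(C^*_r(G))$.
\end{lemma}

\begin{proof}
An irreducible representation of $C^*_r(G)\otimes\Compact(H)$ has the form
$\pi\otimes\mathrm{id}$, and it maps $p_H$ to the projection onto
$[H_\pi\otimes H]^K$. This space is nonzero, since $H$ contains the dual of
every $K$-type of $\pi$. So the corner $\cC$ lies in no primitive ideal; that
is, it is full. The inclusion of a full corner in a separable $C^*$-algebra
is an isomorphism in $K$-theory, by \cite{Brown}.
\end{proof}

\section{The Connes-Kasparov Isomorphism}

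\subsection{Clifford modules, Bott elements and Dirac operators}

Let $I$ be an ideal in a unital $C^*$-algebra $A$. A \emph{cycle of degree
$1$} for $(A,I)$ is a self-adjoint $F\in A$ with $F^2-1\in I$. A \emph{cycle
of degree $0$} is the same, together with a self-adjoint unitary
$\gamma\in A$ that anticommutes with $F$. A cycle of degree $j$ has a class
$[F]\in K_j(I)$. For $j=1$ it is the boundary of the projection $(1+F)/2$ in
$A/I$. For $j=0$ it is the class of the triple $(p_+,p_-,p_-Fp_+)$ in
$K_0(A,A/I)\cong K_0(I)$, where $p_\pm=(1\pm\gamma)/2$; see
\cite[Ch.~4]{HigsonRoe}. In Kasparov's language, $[F]$ is the index of $F$ as
a Fredholm operator on the Hilbert module $I$.

The class $[F]$ is natural for unital $*$-homomorphisms of pairs. In
addition, for two cycles (with the same $\gamma$, if $j=0$),
\begin{equation}\label{eq-perturb}
F-F'\in I\quad\Longrightarrow\quad[F]=[F'],
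\end{equation}
because the straight line from $F$ to $F'$ consists of cycles.

To avoid assumptions about spin structures or orientations we shall use
Clifford modules, in the manner of Atiyah, Bott and Shapiro \cite{ABS}.

\begin{definition}
A \emph{Clifford module of degree $1$} is a finite-dimensional unitary
representation $W$ of $K$ with an equivariant linear map
$c\colon\p^*\to\End W$ such that $c(\xi)^*=c(\xi)$ and $c(\xi)^2=\|\xi\|^2$.
A \emph{Clifford module of degree $0$} has in addition a self-adjoint unitary
$\gamma\in\cR(W)$ that anticommutes with every $c(\xi)$. A module is
\emph{null} if some self-adjoint unitary in $\cR(W)$ anticommutes with every
$c(\xi)$ and, in degree $0$, with $\gamma$. We shall write $R_j(K,\p^*)$ for
the Grothendieck group of the modules of degree $j$, modulo the null modules.
\end{definition}

A module $W$ of degree $j$, which we may take to lie in $H$, determines two
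cycles.

\begin{definition}
The function $c|_B$ is a cycle for the algebra $C(B,\End W)^K$ and the ideal
of functions that vanish on $S$. Its class defines the \emph{Bott element}
\[
\Bott(W)\in K_j\bigl(C_0(B\setminus S,\Compact(H))^K\bigr)\cong K^j_K(\p^*)
\]
(the identification is the Green-Julg isomorphism).
\end{definition}

\begin{definition}
Choose $F_W\in\Psi^0(W)$ with $\sigma(F_W)=c|_S$. Replacing it by
$(F_W+F_W^*)/2$, and then in degree $0$ by $(F_W-\gamma F_W\gamma)/2$, we
obtain a cycle for $(\cP(W),\cC(W))$. Its class, which is independent of the
choice by \eqref{eq-perturb}, defines
\[
\Index(W)\in K_j(\cC)\cong K_j(C^*_r(G)).
\]
\end{definition}

The Dirac operator $D_W$ on $G\times_KW$ has principal symbol $c$, so $F_W$
is its normalization to order zero. Moreover $\cC(W)$ is the algebra of
compact operators on the Hilbert module $p_W(C^*_r(G)\otimes W)$. Thus
$\Index(W)$ is the index of $D_W$ in the sense of Kasparov \cite{Kasparov83}.

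We shall quote two theorems. The first concerns only the linear action of the
compact group $K$ on $\p^*$.

\begin{theorem}[Bott periodicity {\cite{Karoubi}, \cite[\S5, Thm.~7]{Kasparov80}}]
\label{thm-bott}
For $j=0,1$, the Bott elements define an isomorphism
$\Bott\colon R_j(K,\p^*)\to K_K^j(\p^*)$.
\end{theorem}

\begin{theorem}[Connes-Kasparov isomorphism {\cite[Thm.~1.1]{CEN}}]
\label{thm-ck}
If $G$ is almost-connected and $K$ is a maximal compact subgroup, then for
$j=0,1$ the indices of Dirac operators define an isomorphism
$\Index\colon R_j(K,\p^*)\to K_j(C^*_r(G))$.
\end{theorem}

\begin{remark}
Here is the standard dictionary between these statements and the sources. The
graded algebra $\Cliff(\p^*)\rtimes K$ is a direct sum of finite-dimensional
graded simple algebras, and consequently $R_j(K,\p^*)$ is the group
$KK^K_j(\C,\Cliff(\p^*))$; compare \cite[Sec.~3]{EP}. The map $\Bott$ is the
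product with Kasparov's invertible element of $KK^K(\Cliff(\p^*),C_0(\p^*))$.
Theorem~\ref{thm-ck} is phrased in \cite{CEN} using the assembly map of
\cite{BCH}, which is defined on $KK^G_j(C_0(X),\C)$ and takes the class of an
elliptic operator to its index. Kasparov's Poincar\'e duality
\cite[Thm.~4.10]{Kasparov88} identifies this domain with $R_j(K,\p^*)$, the
class of $D_W$ corresponding to $W$. If $X$ has an invariant spin structure,
then tensoring with spinors identifies $R(K)$ with $R_j(K,\p^*)$ for
$j\equiv n$ mod $2$, the other group is zero, and we recover the statement at
the start of the introduction.
\end{remark}

\subsection{The mapping cylinder of the symbol}\label{subsec-cylinder}

\begin{definition}
We define $C^*$-algebras
\[
\begin{aligned}
\cZ&=\bigl\{\,(T,f)\in\cP\oplus C([0,1],\Sigma): f(0)=\sigma(T)\,\bigr\},\\
\cY&=\bigl\{\,(T,f)\in\cZ: T\in\cR\,\bigr\},
\end{aligned}
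\]
and we denote by $\cZ_0$ and $\cY_0$ their ideals given by the condition
$f(1)=0$. We shall write $\iota\colon\cY_0\to\cZ_0$ for the inclusion, and
$\kappa\colon\cP\to\cZ$ for the homomorphism that pairs $T$ with the constant
path at $\sigma(T)$.
\end{definition}

If $(T,f)\in\cY$, then $f(0)$ is the constant function $T$ on $S$, and so
\[
r\xi\longmapsto f(r)(\xi)\qquad(r\in[0,1],\ \xi\in S)
\]
is a continuous, equivariant function on $B$. Every such function arises in
this way, since its value at the origin lies in $\Compact(H)^K=\cR$.
Therefore
\begin{equation}\label{eq-polar}
\cY=C(B,\Compact(H))^K\quad\text{and}\quad
\cY_0=C_0(B\setminus S,\Compact(H))^K .
\end{equation}
In particular the Bott elements belong to $K_*(\cY_0)$.

\begin{lemma}\label{lem-kappa}
The homomorphism $\kappa\colon\cP\to\cZ$ and its restrictions $\cR\to\cY$ and
$\cC\to\cZ_0$ all induce isomorphisms in $K$-theory.
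\end{lemma}

\begin{proof}
The homomorphisms $(T,f)\mapsto(T,f(t\,\cdot\,))$, for $t\in[0,1]$, are a
deformation retraction of $\cZ$ onto $\kappa(\cP)$, and of $\cY$ onto
$\kappa(\cR)$. As for the third map, by \eqref{eq-extension} the projection
$(T,f)\mapsto f$ gives an exact sequence
\[
0\longrightarrow\cC\stackrel{\kappa}\longrightarrow\cZ_0\longrightarrow
C_0([0,1),\Sigma)\longrightarrow0 ,
\]
in which the quotient is contractible.
\end{proof}

\begin{lemma}\label{lem-bott-dirac}
If $W$ is a Clifford module of degree $j$, then
\[
\iota_*\Bott(W)=\kappa_*\Index(W)\in K_j(\cZ_0).
\]
\end{lemma}

\begin{proof}
Let $\cZ(W)\subseteq\cZ$ be the unital algebra formed from $\cP(W)$ and
$\Sigma(W)$ in place of $\cP$ and $\Sigma$. By naturality, the two sides are
represented by the cycles
\[
\bigl(0,\ r\mapsto r\,c|_S\bigr)\quad\text{and}\quad
\bigl(F_W,\ r\mapsto c|_S\bigr)
\]
for the pair $(\cZ(W),\cZ(W)\cap\cZ_0)$; in degree $0$ both are graded by
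$\kappa(\gamma)$. The two paths agree at $r=1$, so the cycles differ by an
element of the ideal. Now apply \eqref{eq-perturb}.
\end{proof}

\subsection{K-theory of the category of order zero operators}

\begin{theorem}\label{thm-equivalence}
Let $K$ be a compact subgroup of a Lie group $G$, with $\dim G/K\ge1$. The
functor $\CK$ induces isomorphisms on $K_0$ and $K_1$ if and only if
$\Index\colon R_j(K,\p^*)\to K_j(C^*_r(G))$ is an isomorphism for $j=0$ and
$j=1$.
\end{theorem}

\begin{proof}
Evaluation of paths at $1$ gives a commuting diagram with exact rows
\[
\xymatrix{
0\ar[r]&\cY_0\ar[r]\ar[d]_{\iota}&\cY\ar[r]\ar[d]&\Sigma\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\cZ_0\ar[r]&\cZ\ar[r]&\Sigma\ar[r]&0
}
\]
(a symbol $a$ lifts to $(0,\,r\mapsto ra)\in\cY$). By Lemma~\ref{lem-kappa},
the middle vertical arrow is identified in $K$-theory with the inclusion
$\cR\subseteq\cP$, and hence with $\CK$. So by the six-term exact sequences
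and the five lemma, $\CK$ is an isomorphism in both degrees if and only if
$\iota_*$ is. But Lemma~\ref{lem-bott-dirac} says that
\[
\Index=\kappa_*^{-1}\circ\iota_*\circ\Bott ,
\]
where $\kappa_*$ and $\Bott$ are isomorphisms by Lemma~\ref{lem-kappa} and
Theorem~\ref{thm-bott}.
\end{proof}

\begin{theorem}[DeBello and Higson]\label{thm-main}
Let $K$ be a maximal compact subgroup of an almost-connected Lie group $G$.
The map $[V]\mapsto[\mathrm{id}_V]$ is an isomorphism from $R(K)$ to
$K_0(\PSDO^*_{G,K})$, and $K_1(\PSDO^*_{G,K})=0$. Conversely, these two
assertions imply the Connes-Kasparov isomorphism for $G$.
\end{theorem}

\begin{proof}
If $\dim G/K=0$, then $G=K$, the functor $\CK$ is the identity, and there is
nothing to prove. Otherwise, by \eqref{eq-k-of-r} the two assertions say
exactly that $\CK$ induces isomorphisms on $K_0$ and $K_1$. By
Theorem~\ref{thm-equivalence} this is equivalent to the conclusion of
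Theorem~\ref{thm-ck}.
\end{proof}

\begin{remark}
The algebra $\cY_0$ in \eqref{eq-polar} is Morita equivalent to the
$C^*$-algebra of the motion group $K\ltimes\p$. The role of the deformation
in \cite{DH} is to provide a map from the $K$-theory of that algebra to
$K_*(C^*_r(G))$ that is compatible with the symbol extensions, and it is the
compatibility that calls for families of pseudodifferential operators. Here
the map comes from the inclusion $\iota$, and the compatibility is automatic.
Bott periodicity is not mentioned in the argument of \cite{DH}, but it
already underlies the passage from Dirac operators to the motion group with
which that argument begins.
\end{remark}

\end{document}
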